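\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\KK{\mathbb K}
\def\kk{\Bbbk}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\HH{\mathcal H}
\def\GG{\mathcal G}
\def\cA{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Equivariant duality without orientation covers]{Equivariant Poincar\'e--Alexander--Lefschetz duality without orientation covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

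\begin{abstract}
We prove equivariant Poincar\'e--Alexander--Lefschetz duality for compact Lie groups acting on homology manifolds over a principal ideal domain, and we characterize the torus spaces for which it holds over a field. The duality requires a twist by the orientation sheaf. We determine which twists occur for compact locally contractible homology manifolds over a field. Rationally, every character $\pi\to\Q^\times$ of a finitely presented group occurs. Hence a rational homology manifold need not have any orientable finite cover.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group, $\kk$ a principal ideal domain, and $X$ a finite-dimensional locally compact $G$-space (see Section~\ref{sec:notation}). We write $H_G^*(X)$ for its Borel cohomology and $H^{G,c}_*(X)$ for its equivariant homology with closed supports.

For a torus $T$ acting on an orientable rational homology $n$-manifold $X$, Allday, Franz and Puppe \cite[Thm.~1.1]{AFP} proved that
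\[
H_T^*(X\setminus B,X\setminus A)\cong H^{T,c}_{n-*}(A,B)
\]
for closed $T$-stable pairs $(A,B)$. They require local contractibility of $X$, $A$ and $B$, finite Betti numbers, and finitely many isotropy groups. Their proof works over any field. With twisted coefficients it also covers non-orientable $X$, provided that $X$ has an orientable double cover. Later versions treat $p$-tori under the same proviso \cite{AFP2}, and connected groups acting on manifolds or orbifolds, with real coefficients \cite{Arabia}, \cite{Franz}. Whether the proviso is a restriction was left open in \cite[\S2.5]{AFP}, where the question is traced to Bredon \cite[p.~331]{Bredon}.

Our first aim is to find the exact range of the duality theorem. By a \emph{twist} we mean an equivariant locally constant sheaf with stalk $\kk$.

\begin{theorem}\label{thm:PAL}
Let $X$ be an $n$-dimensional $\kk$-homology manifold with a $G$-action and orientation sheaf $\OO$. For every twist $\LL$ and every closed $G$-stable pair $(A,B)$ in $X$ there is a natural isomorphism of $H^*(BG)$-modules
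\[
H_G^*(X\setminus B,X\setminus A;\OO\otimes\LL)\cong H^{G,c}_{n-*}(A,B;\LL).
\]
The only twist $\LL$ for which $H_G^*(X)\cong H^{G,c}_{n-*}(X;\LL)$ is $\OO^{-1}$.
\end{theorem}

None of the hypotheses listed above is needed. Once equivariant homology is defined sheaf-theoretically, Theorem~\ref{thm:PAL} follows quickly from the formalism of Bernstein and Lunts \cite{BL}. This approach also gives a necessary and sufficient condition for duality on an arbitrary $G$-space (Proposition~\ref{prop:criterion}). For tori it reads as follows, where $\HH_*$ denotes the local homology sheaves of $X$.

\begin{theorem}\label{thm:converse}
Let $\kk$ be a field, $X$ a $T$-space, $\LL$ a twist and $o\in H^{T,c}_n(X;\LL)$. Let $\Gamma_x\subset\pi_0(T_x)$ consist of the elements whose order is invertible in $\kk$. The cap product
\[
\cap\,o\colon H_T^*(X\setminus B,X\setminus A)\to H^{T,c}_{n-*}(A,B;\LL)
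\]
is bijective for all closed $T$-stable pairs if and only if, for every $x\in X$, the germ $o_x$ is a basis of $(\HH_*\otimes\LL)_x^{\Gamma_x}$.
\end{theorem}

This class of spaces is strictly larger than that of homology manifolds. Duflot's exact sequences \cite{Duflot}, \cite[Cor.~1.3]{AFP} extend to it, see Corollary~\ref{cor:duflot}.

\smallskip

Our second aim, which takes up most of the paper, is to determine the twists that occur in Theorem~\ref{thm:PAL}. We do this for locally contractible spaces, the setting of \cite{AFP}. There $\OO$ is determined by its monodromy $\pi_1(X)\to\kk^\times$, the \emph{orientation character}. We put $\Z_{(0)}=\Q$.

\begin{theorem}\label{thm:twists}
Let $\kk$ be a field of characteristic $p\ge0$, let $\pi$ be a finitely presented group and $w\colon\pi\to\kk^\times$ a homomorphism. There is a compact, locally contractible $\kk$-homology manifold $X$ with fundamental group $\pi$ and orientation character $w$ if and only if $w$ factors through $\Z_{(p)}^\times\to\kk^\times$. In this case $X$ can be taken to be a homology $11$-manifold of covering dimension at most $12$.
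\end{theorem}

Take $\kk=\Q$, $\pi=\Z$ and $w(1)=2$, and multiply $X$ by a sphere with a linear torus action. Theorems~\ref{thm:PAL} and~\ref{thm:twists} then give the following.

\begin{corollary}
Every torus $T$ acts effectively on a compact, locally contractible rational homology manifold $X$ that has no orientable finite cover. The duality $H_T^*(X)\cong H^{T,c}_{n-*}(X;\LL)$ fails for every twist $\LL$ with finite monodromy, but it holds for $\LL=\OO^{-1}$.
\end{corollary}

So Theorem~\ref{thm:PAL} covers new spaces even for tori, rational coefficients and compact locally contractible $X$. We do not know the least dimension in which such spaces exist.

The examples are inverse limits of polyhedra, each satisfying controlled duality over the previous one. This scheme is due to Bryant, Ferry, Mio and Weinberger \cite{BFMW}. Their polyhedra are glued from manifolds by controlled surgery. We instead construct self-dual chain complexes, realize them by spaces, and then remove the torsion that would destroy local contractibility. No surgery theorem is used.

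Section~\ref{sec:homology} contains the definitions and the ``only if'' part of Theorem~\ref{thm:twists}. The duality theorems are proved in Section~\ref{sec:duality}. After some controlled algebra in Section~\ref{sec:control}, we construct the examples in Section~\ref{sec:construction}.

\section{Equivariant homology and homology manifolds}\label{sec:homology}

\subsection{Notation and standing assumptions}\label{sec:notation}

All $G$-spaces and homology manifolds are Hausdorff, second-countable, locally compact and of finite covering dimension. In this section and the next we use sheaf cohomology and the equivariant derived category \cite{BL}.

Let $D_X$ be the equivariant dualizing complex of $X$ over $\kk$. Its underlying complex is the usual dualizing complex, and $i^!D_X=D_Z$ for the inclusion $i$ of a locally closed $G$-stable subset $Z$. The \emph{local homology sheaves} are $\HH_j=H^{-j}(D_X)$. If $X$ is locally contractible, their stalks are the singular groups $H_j(X,X\setminus\{x\})$. For a closed $G$-stable pair $(A,B)$ and a twist $\LL$ we define
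\[
H^{G,c}_j(A,B;\LL)=H_G^{-j}(A\setminus B;D_{A\setminus B}\otimes\LL).
\]

\begin{remark}
For $T=(S^1)^r$ and a field this is the theory of \cite{AFP}. Indeed, $H^{T,c}_j(A,B)$ is the dual of $H_c^{j+2rN}\bigl((A\setminus B)\times_T(S^{2N+1})^r\bigr)$ for large $N$. Let $C$ be the singular Cartan model of $(A,B)$ with compact supports, $R=H^*(BT)$ and $R_N=R/(t_1^{N+1},\dots,t_r^{N+1})$. The latter cohomology is computed by $C\otimes_RR_N$, whose $\kk$-dual is $\Hom_R(C,R_N)$, shifted by $2rN$. Since $C$ is homotopy equivalent to a free module with generators of bounded degree, in each degree we obtain the homology of $\Hom_R(C,R)$ for large $N$. The twisted coefficients of \cite{AFP} are the twist with monodromy $\pm1$ defined by the double cover.
\end{remark}

\subsection{Homology manifolds}

A connected space $X$ is an \emph{$n$-dimensional $\kk$-homology manifold} if $\HH_j=0$ for $j\ne n$ and the \emph{orientation sheaf} $\OO=\HH_n$ is locally constant with stalk $\kk$. It is \emph{orientable} if $\OO$ is constant. For locally contractible $X$, local constancy follows from the condition on the stalks \cite[\S V.16]{Bredon}, so these are the notions used in \cite{AFP}.

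The next result proves the ``only if'' part of Theorem~\ref{thm:twists}. See \cite{Raymond} for related results on change of coefficients.

\begin{proposition}
A locally contractible homology manifold $X$ over a field of characteristic $p\ge0$ is a $\Z_{(p)}$-homology manifold. In particular, its orientation character factors through $\Z_{(p)}^\times$.
\end{proposition}

\begin{proof}
Singular local homology commutes with flat extension of scalars. Hence being a homology manifold descends along faithfully flat extensions. This settles $p=0$. For $p>0$ it remains to pass from $\Z/p$ to the $p$-adic integers $\Z_p$.

Let $D$ be the dualizing complex over $\Z_p$. As $R\Gamma(U;D)=R\Hom(R\Gamma_c(U;\Z_p),\Z_p)$, we have $D=R\varprojlim D/p^k$. Each $D/p^k$ is an iterated extension of copies of $D/p=\OO[n]$. It is therefore of the form $\OO_k[n]$ with $\OO_k$ locally constant and free of rank one over $\Z/p^k$. On an open set that is null-homotopic in $X$, all $\OO_k$ are constant. Since sheaf cohomology agrees with singular cohomology on open subsets of $X$, the derived limit of the constant sheaves $\Z/p^k$ is the constant sheaf $\Z_p$. Thus $D$ is locally isomorphic to $\Z_p[n]$.
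\end{proof}

\section{Equivariant duality results}\label{sec:duality}

\subsection{Poincar\'e--Alexander--Lefschetz duality}

The set $A\setminus B$ is closed in the open set $X\setminus B$, with complement $X\setminus A$. The identity $i^!D_X=D_{A\setminus B}$ therefore gives
\begin{equation}\label{eq:supports}
H^{G,c}_j(A,B;\LL)=H_G^{-j}(X\setminus B,X\setminus A;D_X\otimes\LL),
\end{equation}
compatibly with the long exact sequences of triples.

\begin{proof}[Proof of Theorem~\ref{thm:PAL}]
The equivariant complex $D_X$ has a single cohomology sheaf, so $D_X\cong\OO[n]$ equivariantly. Now apply \eqref{eq:supports}. If $H^{G,c}_n(X;\LL)\cong H^0_G(X)=\kk$, then $\OO\otimes\LL$ has a non-zero invariant section. As $X$ is connected and $\kk$ is a domain, this twist is trivial.
\end{proof}

For any $G$-space $X$, a class $o\in H^{G,c}_n(X;\LL)$ is a morphism $\kk_X\to D_X\otimes\LL[-n]$. By \eqref{eq:supports} it induces the cap product. Let $Q$ be its cone.

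\begin{proposition}\label{prop:criterion}
The cap product with $o$ is bijective for all closed $G$-stable pairs if and only if $H^*_{G_x}(\{x\};Q)=0$ for all $x\in X$.
\end{proposition}

\begin{proof}
By \eqref{eq:supports} and the long exact sequence of a pair, the first condition says that $H_G^*(U;Q)=0$ for all $G$-stable open sets $U$. Consider the sheaf on $X/G$ associated with $U/G\mapsto H_G^*(U;Q)$. By proper base change, applied to compact approximations of $EG$, its stalks are $H_G^*(Gx;Q)=H^*_{G_x}(\{x\};Q)$. This proves one implication, and the Leray spectral sequence proves the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $T_x=\Gamma_x\times S$. Then $\pi_0(S)$ is a $p$-group if $\kk$ has characteristic $p>0$, and it is trivial otherwise. There is a spectral sequence
\[
E_2^{ab}=H^a\bigl(BS;H^b(Q_x)^{\Gamma_x}\bigr)\;\Rightarrow\;H^*_{T_x}(\{x\};Q).
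\]
If $b$ is minimal with $H^b(Q_x)^{\Gamma_x}\ne0$, then $\pi_0(S)$ fixes a non-zero vector of this space, and $E_\infty^{0b}=E_2^{0b}\neq0$. So the limit vanishes if and only if $H^*(Q_x)^{\Gamma_x}=0$. As taking $\Gamma_x$-invariants is exact, this is the stated condition on $o_x$.
\end{proof}

\begin{example}
Let $\Z/3$ act on the hexagonal $2$-torus by rotation about the origin, let $C$ be the open cone on this torus, and put $X=S^1\times_{\Z/3}C$. Along the orbit of the apex, the rational local homology is $\Q^2$ in degree $3$ and $\Q$ in degree $4$, and only the latter is invariant. Hence $X$ satisfies duality for all closed stable pairs, although it is not a rational homology manifold.
\end{example}

\subsection{The orbit filtration}

Let $T$ have rank $r$, and let $X_i$ be the union of the orbits of dimension at most $i$.

\begin{corollary}\label{cor:duflot}
Let $\kk$ be a field of characteristic $0$. Assume that $X$ has finitely many isotropy groups and satisfies the condition of Theorem~\ref{thm:converse}, as every homology manifold does. Then for all $i$ the following sequence is exact:
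\[
0\to H_T^*(X,X\setminus X_i)\to H_T^*(X)\to H_T^*(X\setminus X_i)\to0.
\]
\end{corollary}

\begin{proof}
Write $h(-)=H^{T,c}_*(-;\LL)$. As in \cite{AFP}, it suffices to show that the connecting map $h(X\setminus X_i)\to h(X_i)$ vanishes for all $T$-spaces with finitely many isotropy groups. We use induction on $i$.

The set $X_j\setminus X_{j-1}$ is a finite topological sum of spaces $Y$ on which all isotropy groups have the same identity component $S$, of rank $r-j$. For a splitting $T=S\times L$ we have $h(Y)=H^*(BS)\otimes H^{L,c}_*(Y;\LL)$. The second factor is bounded, by the Leray spectral sequence, because $L$ has finite isotropy groups and $Y/L$ is finite-dimensional \cite[\S1.7]{Palais}. So an element of $H^2(BT)$ acts nilpotently on $h(Y)$ if it vanishes on $S$, and injectively otherwise.

For each occurring $S$ of rank $<r-i$, choose such an element that vanishes on $S$ but on no occurring subtorus of rank $\ge r-i$. The product of these elements acts nilpotently on $h(X\setminus X_i)$. It acts injectively on $h(X_i)$, which by induction is an iterated extension of the $h(X_j\setminus X_{j-1})$ with $j\le i$. Hence the connecting map is zero.
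\end{proof}

\section{Controlled complexes}\label{sec:control}

From now on $\Lambda=\Z_{(p)}$ with $p=0$ or $p\ge5$, and $R$ stands for $\Z$ or $\Lambda$. We put
\[
m=5,\qquad n=2m+1=11.
\]
Chain complexes are graded homologically and are bounded below. The letter $B$ now denotes a finite connected simplicial complex with a metric and a local system $\LL$ with stalk $\Lambda$. Pull-backs of $\LL$ are again written $\LL$.

\subsection{Control}

A \emph{geometric module} over $B$ is a free $R$-module with a basis whose elements, the \emph{generators}, have positions in $B$. It is \emph{finite} if the basis is. The \emph{radius} of a homomorphism, or of a tensor $\sum a_{xy}\,x\otimes y$, is the supremum of the distances between generators linked by a non-zero coefficient. A simplex of a complex over $B$ is positioned at the image of one of its points. Radii will always be so small that $\LL$ can be transported unambiguously between linked generators.

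Let $C$ be a geometric $\Lambda$-complex. A \emph{structure} on $C$ is an $n$-cycle $\varphi$ of $C\otimes C$ with coefficients in $\LL$ that is symmetric, that is, invariant under the graded flip. We also regard it as a chain map $C^{n-*}\to C$, where the dual is twisted by $\LL^{-1}$. We call $(C,\varphi)$ \emph{strict} if $C$ is finite and lies in degrees $0,\dots,n$, and this map is an isomorphism. An \emph{equivalence} $(C,\varphi)\simeq(C',\varphi')$ is a chain homotopy equivalence $f$ such that $(f\otimes f)\varphi-\varphi'$ bounds a symmetric tensor. If $z$ is an $n$-cycle of a space with coefficients in $\LL$, then its symmetrized Alexander--Whitney diagonal $\Delta z$ is a structure. As a chain map it is homotopic to $\cap\,z$, by a homotopy supported in the simplices of $z$.

\begin{definition}\label{def:good}
Let $K$ be a finite simplicial complex of dimension at most $12$. A map $q\colon K\to B$ is \emph{$\delta$-good} if the images of the simplices have diameter $<\delta$ and the following hold.
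\begin{enumerate}
\item[(a)] If $j\le2$, $v\colon\partial D^j\to K$, and $u\colon D^j\to B$ extends $qv$, then $v$ has an extension to $D^j$ whose image in $B$ lies within $\delta$ of $u(D^j)$.
\item[(b)] For some cycle $z$, the pair $(C(K;\Lambda),\Delta z)$ is equivalent to a strict complex $(E,\theta)$. All differentials, maps, homotopies and tensors involved, and also $\theta^{-1}$, have radius $<\delta$.
\end{enumerate}
\end{definition}

We shall work with a sequence of $\delta_i$-good maps $K_i\to B$ with $\delta_i\to0$, and we suppress the index $i$. Everything constructed from $K$ is then a sequence as well, of which finitely many terms may be discarded. A homomorphism or tensor is \emph{small} if its radius over $B$ tends to $0$. For small isomorphisms and equivalences we require the same of inverses and homotopies. A family of sets, discs or homotopy tracks is \emph{small} if the supremum of their diameters in $B$ tends to $0$. Smallness survives any number of compositions that is independent of $i$.

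By (a) and the local contractibility of $B$, every point of $B$ is at small distance from the image of $K$, points of $K$ at small distance in $B$ are joined by small paths, and small loops in $K$ bound small discs.

The following lemma is a variant of the theorem of Pedersen and Weibel \cite{PW}.

\begin{lemma}\label{lem:K1}
Let $\alpha$ be a small isomorphism of finite geometric $\Lambda$-modules. After adding an identity map, $\alpha$ is a composition of diagonal automorphisms and of small isomorphisms of geometric $\Z$-modules, tensored with $\Lambda$. The number of factors is independent of $i$.
\end{lemma}

\begin{proof}
Let $\cA_R(B)$ be the additive category of sequences of finite geometric $R$-modules and small morphisms, modulo morphisms that vanish for almost all $i$. Non-connective $K$-theory $\KK$ commutes with filtered colimits and with products \cite[Thm.~1.2]{KW}. Hence $\KK_j\cA_R(\mathrm{pt})=\prod\KK_j(R)/\bigoplus\KK_j(R)$. This group is $0$ for $j<0$ and $\Pi=\prod\Z/\bigoplus\Z$ for $j=0$. For $j=1$ it is represented by diagonal automorphisms.

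For a subcomplex $B'\subset B$, the objects whose positions converge to $B'$ form a subcategory equivalent to $\cA_R(B')$, and $\cA_R(B)$ is Karoubi filtered by it. This gives a fibre sequence in $\KK$-theory \cite{CP}. If $B$ arises from $B'$ by adding a simplex $e$, the quotient category is $\cA_R(e)/\cA_R(\partial e)$. If $h_t$ is the linear contraction of $e$ to a vertex $v$, then $(M_i)\mapsto\bigl(\bigoplus_{k=0}^i(h_{k/i})_*M_i\bigr)$ is an Eilenberg swindle on $\cA_R(e)/\cA_R(v)$. It follows that $\KK\cA_R(B)\simeq B_+\wedge\KK\cA_R(\mathrm{pt})$, naturally in $R$. Therefore $\KK_0\cA_R(B)=\Pi$ for both rings, and
\[
\KK_1\cA_R(\mathrm{pt})\to\KK_1\cA_R(B)\to H_1(B;\Pi)\to0
\]
is exact.

By the first fact, the source and target of $\alpha$ are stably isomorphic over $\Z$, so we may assume that $\alpha$ is an automorphism. By the second, we may assume that its class in $\KK_1$ vanishes. Then $\alpha$ is stably a product of commutators, hence of elementary block matrices. Each of these is conjugate by a diagonal automorphism to an integral one.
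\end{proof}

\subsection{Carriers}

We also need an exact form of control, similar to that in \cite{RW}. A \emph{good cover} of a finite complex $K$ is a finite set $\Sigma$ of contractible subpolyhedra, closed under non-empty intersections, whose interiors cover $K$. There are good covers of arbitrarily small mesh: in a fine triangulation with barycentric coordinates $t_v$, take the non-empty intersections of the sets $\{t_v\ge1/(\dim K+2)\}$.

A \emph{$\Sigma$-space} is a CW complex $A$ in which each cell has a \emph{carrier} in $\Sigma$, such that the cells with carrier contained in $\sigma$ form a subcomplex $A_\sigma$. We call the $A_\sigma$ its \emph{pieces}. \emph{$\Sigma$-modules} and \emph{$\Sigma$-complexes} are based free modules and complexes with analogous data. We regard all of these as diagrams indexed by the poset $\Sigma$. Maps of diagrams are \emph{$\Sigma$-maps}, and statements about homology or connectivity refer to every piece.

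These diagrams are cofibrant, so maps and homotopies out of them are built one cell at a time. In particular, a map of $\Sigma$-spaces or $\Sigma$-complexes that is an equivalence on each piece is a $\Sigma$-homotopy equivalence. We write $C(A)$ for the cellular complex and for the equivalent sum of the singular complexes of the pieces. By simplicial approximation of attaching maps, a finite $\Sigma$-space is equivalent to a simplicial one of the same dimension. Generators are positioned in their carriers, so that $\Sigma$-maps have radius at most the mesh of $\Sigma$ over $K$.

After subdivision $K$ is a $\Sigma$-space, the carrier of a simplex being the smallest member containing it. Then $C(K;R)$ resolves the constant diagram $R$, and every $\Sigma$-space $A$ has a $\Sigma$-map to $K$.

We shall use the following \emph{collar construction}. Let $j\le2$, suppose that $\partial D^j$ is a $\Sigma$-space, and extend its map to $K$ over $D^j$. Give the cells $e\times I$ of a collar the carrier of $e$. On the remaining disc take a simplicial approximation of the map, and give each simplex the carrier of its image. Then $D^j$ is a $\Sigma$-space extending $\partial D^j$, and all its carriers meet the image of the disc. If the pieces of $A$ are simply connected, any $\Sigma$-map $\partial D^j\to A$ extends over this disc. Hence $A\to K$ satisfies Definition~\ref{def:good}\,(a), with $\delta$ a fixed multiple of the mesh.

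The next lemma is a version of Wall's realization of chain complexes \cite{Wall}.

\begin{lemma}\label{lem:cells}
Let $f\colon A\to Y$ be a map from a $\Sigma$-space to a diagram of spaces, both with simply connected pieces. Let $J$ be a $\Sigma$-complex over $R$ in degrees $4,\dots,d$, and let $g\colon J\to C(Y,A;R)$ be a map whose cone has no homology in degrees $\le d-2$. Then $f$ extends to a $\Sigma$-space $A'\supset A$ such that $C(A',A;R)=J$, up to multiplying generators by units, and such that the induced map is homotopic to $g$.
\end{lemma}

\begin{proof}
Suppose that the cells of dimension $<j\le d$ have been attached, giving $A''$. Then $g$ induces a map $J_{\ge j}\to C(Y,A'';R)$ with the same cone. So $(Y,A'')$ has no $R$-homology in degrees $\le j-2$. As the pieces are simply connected, the Hurewicz map $\pi_j(Y_\sigma,A''_\sigma)\otimes R\to H_j(Y_\sigma,A''_\sigma;R)$ is onto. For each generator of degree $j$ with carrier $\sigma$, attach a cell along a representative of a unit multiple of its class.
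\end{proof}

\subsection{Integral forms}

Let $K\to B$ be a sequence as above and $\Sigma$ a sequence of good covers of $K$ with small members. A $\Sigma$-complex is \emph{negligible} if it has a small chain contraction, which need not be a $\Sigma$-map. This property is preserved by $\Sigma$-equivalences and extensions.

A \emph{thickening} of a finite $\Sigma$-module $W$ is a disjoint union $N$ of finite contractible $\Sigma$-spaces $N_w$ of dimension $\le2$, one for each generator $w$. We require that $w$, with its carrier, is a vertex of $N_w$, and that the union of the carriers in $N_w$ is small. Collapsing each $N_w$ to $w$ gives a small equivalence $C(N)\to W$. A \emph{presentation} of a small homomorphism $\alpha\colon V\to W$ of finite $\Sigma$-modules is a $\Sigma$-map $f\colon V\to C(N)$ lifting $\alpha$.

There is always a presentation with $N$ a forest. For each non-zero entry $\alpha_{wv}$, use a small path and the collar construction to join $w$ by an arc to a new vertex with the carrier of $v$. Then send $v$ to the corresponding linear combination of these vertices.

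\begin{lemma}\label{lem:blocks}
A finite negligible $\Sigma$-complex $F$ over $R$ in degrees $a,\dots,b$, where $a<b$, is $\Sigma$-equivalent to one having a filtration with successive quotients $H^a,\dots,H^{b-1}$, starting with the subcomplex $H^a$. Here $H^j$ is finite, negligible and concentrated in degrees $j$ and $j+1$.
\end{lemma}

\begin{proof}
We may assume $a=0$ and $b\ge2$. Let $s$ be a small right inverse of $\partial\colon F_1\to F_0$. The map
\[
F_1\oplus F_0\to F_0\oplus F_1,\qquad(x,y)\mapsto(\partial x,\;x-s\partial x+sy)
\]
has the small inverse $(u,v)\mapsto(su+v-s\partial v,\;\partial v)$. Present its second component by a map $f$ to the chains of a forest $N$. The cone $H^0$ of $(\partial,f)\colon F_1\oplus F_0\to F_0\oplus C(N)$ is a negligible $\Sigma$-complex in degrees $0$ and $1$. The projections onto the first summands form a chain map $H^0\to F$ that is split surjective in degree $0$. Its cone is thus equivalent to a negligible complex in degrees $1,\dots,b$, and we conclude by induction.
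\end{proof}

\begin{lemma}\label{lem:integral}
A finite negligible $\Sigma$-complex over $\Lambda$ in degrees $a,\dots,b$, where $a<b$, is $\Sigma$-equivalent to $H\otimes\Lambda$ for a finite negligible $\Sigma$-complex $H$ over $\Z$ in degrees $a-1,\dots,b+1$.
\end{lemma}

\begin{proof}
The complexes having such an integral form in a given range of degrees are closed under extensions, because a connecting map becomes integral after multiplication by a unit of $\Lambda$. By Lemma~\ref{lem:blocks} we may therefore assume $a=0$ and $b=1$. Let $\GG$ be the class of complexes with a finite negligible integral form in degrees $-1,\dots,2$. Call a small isomorphism $\alpha\colon V\to W$ \emph{tame} if $\cone(f)\in\GG$ for a presentation $f\colon V\to C(N)$. It suffices to show that every $\alpha$ is tame and that the presentation does not matter, since a $\Sigma$-map presents itself.

Enlarging $N$ to a thickening $N''$ changes $\cone(f)$ by an extension with $C(N'',N)$. This complex is negligible over $\Z$ and lies in degrees $0,1,2$, so membership in $\GG$ is unaffected. Given a second presentation $f'\colon V\to C(N')$, glue $N_w$ and $N'_w$ at $w$. For each $v$, connect the vertices of this space that occur in $f(v)$ or $f'(v)$ by edges with the carrier of $v$. The result is homotopy equivalent to a graph. Fill a basis of its fundamental group with small discs, using the collar construction. We obtain a thickening $N''$ in which $f$ and $f'$ are $\Sigma$-homotopic. Hence the presentation does not matter.

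Next let $\alpha\colon V\to W$ and $\beta\colon W\to U$ be tame, and present $\alpha$ by $f\colon V\to C(N)$ with $N$ a forest. For each non-zero entry $\beta_{uw}$, join a copy of $N_w$ to $u$ by a small arc. This gives a thickening $N'$ of $U$ and a $\Sigma$-map $g\colon C(N)\to C(N')$ lifting $\beta$. Now $\cone(g)$ is an extension of $\cone(g|W)$ and the suspension of $C(N,W)$, so it lies in $\GG$. Also $\cone(gf)$ is an extension of $\cone(f)$ and $\cone(g)$. Thus $\beta\alpha$ is tame.

Diagonal automorphisms and integral isomorphisms are tame, and $\alpha\oplus\id$ is tame if and only if $\alpha$ is. Every geometric module over $B$ becomes a $\Sigma$-module after a small displacement of its generators. Hence Lemma~\ref{lem:K1} completes the proof.
\end{proof}

\section{Homology manifolds with prescribed orientation character}\label{sec:construction}

\subsection{Refining a strict complex}

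Let $\varphi$ be a structure on a finite complex $C$ in non-negative degrees. Define $E=E(C,\varphi)$ by $E_j=C_j$ for $j\le m$ and $E_j=C^{n-j}$ for $j>m$, with middle differential $\partial\varphi\colon C^m\to C_m$. There is a chain map $\kappa\colon E\to C$ that is the identity in degrees $\le m$ and $\varphi$ above. Let $\theta$ be the sum of the canonical tensor in $\bigoplus_{j\le m}E_j\otimes E_{n-j}$ and its flip. The boundary $d\theta$ lies in $E_m\otimes E_m$, where it agrees with $d\varphi=0$. So $(E,\theta)$ is strict.

A strict complex $(E,\theta)$ over a finite simplicial complex $K$ is \emph{$\eta$-adapted} if its part in degrees $\le m$ is the direct sum of $C(K^{(m)};\Lambda)$ and a module in degree $m$, the simplices of $K$ have diameter $<\eta$, and $\partial$, $\theta$, $\theta^{-1}$ have radius $<\eta$. Here distances are measured in $K$ itself. For example, $E(C(K;\Lambda),0)$ is $\eta$-adapted if the triangulation is fine enough.

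\begin{lemma}\label{lem:refine}
Let $K_i\to B$ be $\delta_i$-good with $\delta_i\to0$, and let $\eta_i>0$ be arbitrary. On any sufficiently fine subdivisions of the $K_i$ there are an $\eta$-adapted complex $E$ and a chain map $\kappa\colon E\to C(K;\Lambda)$ of radius $<\eta$ over $K$ that is the projection in degrees $\le m$ and a small equivalence over $B$.
\end{lemma}

\begin{proof}
Call a structure \emph{tight} if the map it induces between the quotient complexes $(C^{n-*})_{>m}\to C_{>m}$ is a small equivalence. For a tight structure, $\kappa$ is a small equivalence. Adding the boundary of a small symmetric $(n+1)$-tensor with no component in $C_{m+1}\otimes C_{m+1}$ preserves tightness, since it changes this map by a homotopy.

An \emph{elementary} complex is the cone of the identity of a module, placed in two adjacent degrees. We call it \emph{central} if these are $m$ and $m+1$. On a non-central elementary complex the zero structure is tight. On a central one, $d\xi$ is tight for any symmetric tensor $\xi$ of bidegree $(m+1,m+1)$ that defines a small isomorphism. Since $m+1$ is even, a diagonal tensor will do.

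Let $C=C(K;\Lambda)$ and $\varphi=\Delta z$ on the subdivision. There is still a small equivalence $f$ from $(C,\varphi)$ to a strict complex $(E',\theta')$. It extends to a small isomorphism $C\oplus Z\cong E'\oplus Z'$, where $Z$ and $Z'$ are sums of elementary complexes. Indeed, the mapping cylinder of $f$ is isomorphic to $C\oplus\cone(f)$ and to $E'\oplus\cone(\id_C)$, and a bounded contractible complex becomes a sum of elementary ones after adding such a sum.

Add to $\theta'$ a tight null-homologous structure on $Z'$, transport the sum to $C\oplus Z$, and project away the non-central summands of $Z$. The projection induces equivalences both in degrees $\le m$ and in degrees $>m$, so it preserves tightness. We may thus assume that $Z$ is central and that $C\oplus Z$ has a tight structure homologous to $\varphi$. By the first paragraph, we can take it to be $\varphi+d\xi$ for a small symmetric tensor $\xi$ of bidegree $(m+1,m+1)$. Choose positions in $K$ for the generators of $Z$, the same for corresponding generators in the two degrees.

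It remains to reduce the radius of $\xi$ over $K$. Write $\xi$ as a sum of symmetric products $xy$, where $x$ and $y$ are multiples of generators at small distance. For each term choose a small path in $K$ from $x$ to $y$, and closely spaced points on it, numbered $1,\dots,l$. At the $k$-th point add to $Z$ two central elementary summands, with top generators $u_k$ and $v_k$. Put $v_0=x$ and replace $xy$ by
\[
\sum_{k=1}^lu_k(v_{k-1}-v_k)+v_ly\;=\;xy+\sum_{k=1}^l(u_k-y)(v_{k-1}-v_k).
\]
Call the result $\xi'$. The left-hand side shows that its radius over $K$ can be made as small as we like. Replacing $u_k$ and $v_k$ by $u_k-y$ and $v_{k-1}-v_k$, and their boundaries accordingly, is a small change of basis. The right-hand side shows that in the new basis $\varphi+d\xi'$ is the direct sum of $\varphi+d\xi$ and a tight structure. So $\varphi+d\xi'$ is tight. Take $E=E(C\oplus Z,\varphi+d\xi')$ and compose $\kappa$ with the projection to $C$.
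\end{proof}

\subsection{Realizing a strict complex}

\begin{lemma}\label{lem:realize}
Let $K$ be a finite complex over $B$ and $\Sigma$ a good cover of $K$ of sufficiently small mesh $\mu$. There are $\eta>0$ and a subdivision of $K$ with the following property. For any $\eta$-adapted complex $(E,\theta)$ on a further subdivision, there is a finite $\Sigma$-space $Y\supset K^{(m)}$ such that:
\begin{enumerate}
\item $C(Y;\Lambda)=E$ up to multiplying generators by units, and the pieces of $Y$ are $4$-connected;
\item the carrier of each cell outside $K^{(m)}$ contains the $2\eta$-ball about its position;
\item for some cycle $z$ of $Y$, the difference $\Delta z-\theta$ bounds a symmetric tensor of radius at most $c\mu$ over $K$, where $c$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose good covers $\Sigma_1$ and $\Sigma_0$ and then $\eta$, such that the mesh of $\Sigma_1$, the mesh of $\Sigma_0$ and $\eta$ are much smaller than the Lebesgue numbers of $\Sigma$, $\Sigma_1$ and $\Sigma_0$, respectively. Subdivide $K$ so that all members of these covers are subcomplexes.

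For a simplex $e$ of $K^{(m)}$ put $|e|=e$. For any other generator $e$ of $E$, of degree $j$, let $|e|$ be the smallest member of $\Sigma_0$ containing the $2j\eta$-ball about its position. For a subcomplex $U\subset K$, the generators with $|e|\subset U$ span an augmented subcomplex $E_U$. If $U$ is contractible, then $E_U$ has no reduced homology below degree $m$.

\emph{Step 1: a space carrying $\theta$.}
Let $P_U$ be the simplicial set whose $j$-simplices are the augmentation-preserving chain maps from the normalized chains of the standard $j$-simplex to $E_U$. For contractible $U$, the Dold--Kan correspondence shows that $P_U$ is a product of Eilenberg--Mac\,Lane spaces with homotopy groups $\tilde H_*(E_U)$. Evaluation on the top cell gives a chain map $r\colon C(P_U;\Lambda)\to E_U$, which is onto in homology. Put
\[
\rho=(r\otimes r)\Delta\colon C(P_U;\Lambda)\to\Sym(E_U),
\]
where $\Sym$ denotes the symmetric tensors in the tensor square.

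Take coefficients in $\Q$, or in $\Z/p$ if $p>0$. By Cartan's computation \cite{Cartan}, the cohomology of $P_U$ is the free graded commutative algebra on $r^*\tilde H^*(E_U)$, in all degrees over $\Q$ and in degrees $<m+2p-2$ over $\Z/p$. Triple products begin in degree $3m=15$, and $m+2p-2\ge13$. Since $\rho^*(ab)=r^*a\cup r^*b$, the map $\rho^*$ is bijective in degrees $\le12$. Therefore the cone of $\rho$ has no homology over $\Lambda$ in degrees $\le n$. It also follows that $r$ is bijective in homology below degree $2m$.

The $P_\sigma$ with $\sigma\in\Sigma_0$ form a $\Sigma_0$-space $P$, and the $\Sym(E_\sigma)$ form a $\Sigma_0$-complex which, twisted by $\LL$, contains $\theta$. The cone of $\rho$ has a $\Sigma_0$-contraction through degree $n$. So there is a cycle $z_P\in C_n(P;\LL)$ with $\rho(z_P)$ homologous to $\theta$ in this complex. Define
\[
s=(\Delta z_P)\circ r^*\circ\theta^{-1}\colon E\to C(P;\Lambda),
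\]
and let $z$ be the twisted $n$-cycle of $E$ obtained by applying the augmentation to one factor of $\theta$. Then $rs\simeq\id$ and $s(z)=z_P$. The radii of $s$ and of this homotopy are bounded by a fixed multiple of the mesh of $\Sigma_0$.

\emph{Step 2: realizing $s$.}
Characteristic chain maps of simplices define a map $K^{(m)}\to P$. The inclusion $E_{<2m}\to E$ lifts through $r$ up to a $\Sigma_0$-homotopy relative to $C(K^{(m)})$. Lemma~\ref{lem:cells} gives a $\Sigma_0$-space $Y'\supset K^{(m)}$ with cellular complex $E_{<2m}$, and a map $f\colon Y'\to P$ realizing this lift. For any contractible subcomplex $U$, the cells with $|e|\subset U$ form a subcomplex $Y'_U$ that maps to $P_U$, and
\begin{equation}\label{eq:connected}
H_j(P_U,Y'_U;\Lambda)=0\qquad\text{for }j<2m.
\end{equation}

On $E_{<2m}$ we have $r(s-f_*)\simeq0$, so $s-f_*$ factors up to homotopy through the fibre of $r$. This fibre has a $\Sigma_0$-contraction below degree $2m$. After changing $s$ by a homotopy, whose radius is again bounded by a fixed multiple of the mesh of $\Sigma_0$, we may assume $s=f_*$ on $E_{<2m}$.

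For a generator $e$ of degree $2m$, the chain $s(e)$ is now a relative cycle of $(P_U,Y'_U)$ for some $U\in\Sigma_1$ containing $|e|$. By \eqref{eq:connected}, a unit multiple of its class is represented by a disc. Attach a cell along this disc, extend $f$ by it, and replace $|e|$ by $U$. Call the resulting space $Y''$. After another homotopy we have $s=f_*$ through degree $2m$.

The vanishing \eqref{eq:connected} still holds for $Y''_U$. Hence the Hurewicz map of $(P_U,Y''_U)$, tensored with $\Lambda$, is onto in degree $2m+1=n$. So we can attach the $n$-cells in the same way, with $U\in\Sigma$. We obtain $Y$ and $f$ with $f_*\simeq s$. Let the carrier of a cell $e$ be the smallest member of $\Sigma$ containing $|e|$. Then (2) holds. So does (1), because $Y_\sigma$ arises from $\sigma^{(m)}$ by attaching cells of dimension $\ge m$.

Finally, $rf_*\simeq\id$, and $f_*z$ is homologous to $z_P$. By the naturality of $\Delta$ we get homologies
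\[
\Delta z\sim(rf_*\otimes rf_*)\Delta z\sim\rho(f_*z)\sim\rho(z_P)\sim\theta,
\]
all of radius at most a fixed multiple of $\mu$.
\end{proof}

\subsection{Removing torsion}

We return to sequences $K\to B$ and $\Sigma$ as in Section~\ref{sec:control}. For a diagram of spaces, $\tilde C$ denotes the kernel of the augmentation to the constant diagram.

\begin{lemma}\label{lem:torsion}
Let $Y\supset K^{(m)}$ be a $\Sigma$-space with $4$-connected pieces, and let $Y_\Lambda$ be the diagram of their $\Lambda$-localizations. Assume that $\tilde C(Y;\Lambda)$ is quasi-isomorphic to a finite negligible $\Sigma$-complex in degrees $m,\dots,n$. Then there are a finite $\Sigma$-space $K'$ of dimension $\le12$ with simply connected pieces and a $\Lambda$-homology equivalence $K'\to Y_\Lambda$, such that $C(K';\Z)\to C(K;\Z)$ is a small equivalence.
\end{lemma}

\begin{proof}
In this proof chains have integer coefficients. By Lemmas~\ref{lem:integral} and~\ref{lem:blocks} we have $\tilde C(Y_\Lambda)\simeq H\otimes\Lambda$, where $H$ is filtered by finite negligible integral complexes $H^4,\dots,H^{11}$, with $H^j$ in degrees $j$ and $j+1$. Since $C(K)$ resolves $\Z$, the diagram $C(Y_\Lambda)$ is quasi-isomorphic to a complex with subcomplex $H\otimes\Lambda$ and quotient $C(K)$. This complex has a filtration with successive quotients
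\[
C(K^{(4)}),\quad H^4\otimes\Lambda,\quad C_5(K),\quad H^5\otimes\Lambda,\quad\dots,\quad H^{11}\otimes\Lambda,\quad C_{12}(K).
\]

The first term is realized by $K^{(4)}\to Y_\Lambda$, as the pieces of $Y_\Lambda$ are $4$-connected. We realize the others in turn by Lemma~\ref{lem:cells}. For $H^j\otimes\Lambda$ we use a free resolution of $\Lambda$ over $\Z$, which gives a complex in degrees $j,j+1,j+2$. The lemma applies because all later terms lie in degrees $>j$. We get an increasing sequence of $\Sigma$-spaces with $3$-connected pieces, the last of which is equivalent to $Y_\Lambda$.

Call a $\Sigma$-space $A$ \emph{admissible} if every map to $A$ from a finite $\Sigma$-space factors up to homotopy through a map $A_0\to A$ of the following kind: $A_0$ is finite, has dimension $\le12$ and simply connected pieces, and $C(A,A_0)$ is an iterated extension of complexes $H^j\otimes\Lambda/\Z$. We show that all spaces in our sequence are admissible, with each $H^j$ used at most once. For $K^{(4)}$ this is trivial.

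Admissibility is preserved by attaching finitely many cells of dimensions $4,\dots,12$. Indeed, let $Z$ be a finite subcomplex of the new space containing the new cells. Factor $Z\cap A\to A$ through $A_0$, and use $A_0\cup_{Z\cap A}Z$.

It remains to treat a step $A\subset A'$ with $C(A',A)\simeq H^j\otimes\Lambda$. Write $\Lambda$ as an increasing union of subgroups $\Lambda_t=\lambda_t\Z$, where the $\lambda_t$ are units. By Lemma~\ref{lem:cells}, the inclusion $H^j\otimes\Lambda_t\to H^j\otimes\Lambda$ is realized by a map $A_t\to A'$, where $A_t$ arises from $A$ by attaching finitely many cells of dimensions $j$ and $j+1$. So $A_t$ is admissible, and $C(A',A_t)\simeq H^j\otimes\Lambda/\Z$.

The pair $(A',A_t)$ is $(j-1)$-connected and has no homology above degree $j+1$. Apply Whitehead's exact sequence \cite{Whitehead} to the homotopy fibre of each piece. As $j\ge4$ and the pieces are $3$-connected, it reads
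\[
H_j(A',A_t)\otimes\Z/2\to\pi_{j+1}(A',A_t)\to H_{j+1}(A',A_t)\to0.
\]
The first term vanishes since $\Lambda/\Z$ is $2$-divisible. So the Hurewicz map is bijective in degrees $j$ and $j+1$.

The inclusion $\Lambda_t\subset\Lambda_{t+1}$ gives a null-homotopy of $C(A_t,A)\to C(A',A_{t+1})$. By the bijectivity just shown, we can compress the $j$-cells of $A_t$ into $A_{t+1}$ according to this null-homotopy, and then the $(j+1)$-cells can be compressed too. As $H_{j+2}(A',A_{t+1})=0$, the resulting map $A_t\to A_{t+1}$ induces the inclusion $H^j\otimes\Lambda_t\to H^j\otimes\Lambda_{t+1}$ up to homotopy. Therefore the telescope of the $A_t$ is equivalent to $A'$. Any map to $A'$ from a finite $\Sigma$-space factors up to homotopy through some $A_t$, so $A'$ is admissible.

Let $K'$ be a space $A_0$ for the last member of the sequence. The map $K'\to Y_\Lambda$ is a $\Lambda$-homology equivalence because $\Lambda/\Z\otimes\Lambda=0$. The fibre $\tilde C(K')$ of $C(K')\to C(K)$ is built by a bounded number of extensions from shifts of the complexes $H^j\otimes\Lambda$ and $H^j\otimes\Lambda/\Z$. After resolving $\Lambda$ and $\Lambda/\Z$, these are negligible $\Sigma$-complexes. So the fibre is negligible.
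\end{proof}

The following is an instance of the controlled Whitehead theorem, compare \cite[\S5]{Quinn}.

\begin{lemma}\label{lem:whitehead}
In Lemma~\ref{lem:torsion}, the map $K'\to K$ has a homotopy inverse such that both homotopies have small tracks.
\end{lemma}

\begin{proof}
Let $M$ be the mapping cylinder and $M_j=K'\cup M^{(j)}$. We construct small deformations of $M_j$ into $K'$ within $M$, relative to $K'$. For $j=2$ one exists because the pairs $(M_\sigma,K'_\sigma)$ are $2$-connected.

Given one for $j\ge2$, extend it over the $(j+1)$-cells. Each of them becomes a small map $\alpha\colon(D^{j+1},S^j)\to(M,K')$. As $C(M,K')$ has a small contraction, $\alpha$ vanishes in $H_{j+1}(M',M'\cap M_j)$ for a small connected subcomplex $M'$. This pair is $j$-connected. By the Hurewicz theorem, $\alpha$ is a sum of elements $\gamma\beta-\beta$ with $\gamma\in\pi_1(M'\cap M_j)$. The loops $\gamma$ contract in the $2$-skeleton of a larger small subcomplex. There $\alpha$ compresses into $M_j$, and the given deformation moves it into $K'$. The induction ends at $j=13$.
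\end{proof}

\subsection{Passing to the limit}

An \emph{$\varepsilon$-equivalence over $B$} is a homotopy equivalence for which the tracks of both homotopies have diameter $<\varepsilon$ in $B$.

\begin{proposition}\label{prop:step}
\textup{(1)} For every $\delta>0$ there is a $\delta$-good map $K\to B$ that induces an isomorphism of fundamental groups.

\textup{(2)} Let $K_i\to B$ be $\delta_i$-good with $\delta_i\to0$, and let $\varepsilon>0$. For all large $i$ the following holds: for every $\delta>0$ there is a $\delta$-good map $K'\to K_i$ that is an $\varepsilon$-equivalence over $B$.
\end{proposition}

\begin{proof}
For (1), apply Lemma~\ref{lem:realize} to a fine good cover of $B$ and the complex $E(C(B;\Lambda),0)$.

If (2) fails, we may pass to a subsequence and assume that it fails for each $i$, with some $\delta=\delta_i'$. Choose good covers $\Sigma$ whose members are small over $B$ and whose mesh is much smaller than $\delta'_i$. Take $\eta$ and a subdivision from Lemma~\ref{lem:realize}, then $E$ and $\kappa$ from Lemma~\ref{lem:refine}, and realize $E$ by $Y$.

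By Lemma~\ref{lem:realize}\,(2), $\kappa$ is a $\Sigma$-map, and it preserves augmentations. So $\tilde C(Y;\Lambda)$ is quasi-isomorphic to the fibre of $E/C(K^{(m)};\Lambda)\to C(K,K^{(m)};\Lambda)$. This fibre is negligible, and it lies in degrees $m,\dots,n$ because $\dim K\le12$.

Lemmas~\ref{lem:torsion} and~\ref{lem:whitehead} now give maps $K'\to K$ that are $\varepsilon$-equivalences over $B$ for large $i$. The $\Lambda$-homology equivalences $K'\to Y_\Lambda\leftarrow Y$ yield a $\Sigma$-equivalence $C(K';\Lambda)\simeq C(Y;\Lambda)$ compatible with diagonals. By Lemma~\ref{lem:realize}\,(3) and the collar construction, $K'\to K$ is $\delta'_i$-good. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Only the existence of $X$ remains to be shown. If $p=2$ or $3$, then $w$ takes values in $\{\pm1\}$, and we take a suitable $S^7$-bundle over a closed oriented $4$-manifold with fundamental group $\pi$. Otherwise lift $w$ to $\Lambda^\times$. Let $K_0$ be a finite connected complex with fundamental group $\pi$, and let $\LL^{-1}$ have monodromy $w$. By the universal coefficient theorem it suffices to construct a $\Lambda$-homology manifold.

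Applying Proposition~\ref{prop:step} repeatedly, we obtain maps $f_i\colon K_{i+1}\to K_i$ such that $f_0$ is bijective on $\pi_1$, each $f_i$ is $2^{-i}$-good, and $f_{i+1}$ is a $2^{-i}$-equivalence over $K_i$. At each stage, part (2) selects $K_{i+1}$ from the arbitrarily good complexes over $K_i$ supplied by the previous stage. We choose the metric on $K_{i+1}$ so that $f_i$ does not increase distances. Let $X=\varprojlim K_i$, with projections $q_i\colon X\to K_i$. It is a connected compact metrizable space of covering dimension $\le12$.

For $i\ge1$ let $s_i\colon K_i\to K_{i+1}$ be the given homotopy inverse of $f_i$. For each $l$, the projections of $s_j\cdots s_i$ to $K_l$ converge uniformly as $j\to\infty$. They define maps $g_i\colon K_i\to X$ with $g_i=g_{i+1}s_i$, and $q_{i-1}g_i$ is $2^{2-i}$-close to $f_{i-1}$. The homotopies $s_jf_j\simeq\id$ give homotopies $g_jq_j\simeq g_{j+1}q_{j+1}$ with tracks of size $O(2^{-j})$ in $K_{j-1}$. Concatenating them for $j\ge i$ gives $g_iq_i\simeq\id_X$. In the same way the homotopies $f_js_j\simeq\id$ give $q_ig_i\simeq\id$. So $q_i$ is an $O(2^{-i})$-equivalence over $K_{i-1}$.

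In particular $\pi_1(X)=\pi$, and $X$ is $\varepsilon$-dominated by a finite polyhedron for every $\varepsilon>0$. By Hanner's criterion \cite{Hanner}, $X$ is an absolute neighbourhood retract, hence locally contractible.

Let $z_i$ be the cycle of $K_i$ from Definition~\ref{def:good}\,(b). The cap product with $z_i$ is a chain equivalence with radii $O(2^{-i})$ over $K_{i-1}$. Hence $z_i$ generates $H_n(K_i;\LL)\cong H^0(K_i;\Lambda)=\Lambda$. Up to units, the $z_i$ are therefore the images of one class $z\in H_n(X;\LL)$.

Fix $x\in X$, an index $l$ and $\varepsilon>0$. Let $U_t$ be the preimage in $X$ of the open $t$-ball about $q_l(x)$. For large $i$, both $q_i$ and the cap product with $z_i$ are equivalences with control much finer than $\varepsilon$ over $K_l$. So for $t>\varepsilon$ we have maps
\begin{align*}
\cap\,z\colon H^j(U_t;\LL^{-1})&\to H_{n-j}(X,X\setminus U_{t-\varepsilon};\Lambda),\\
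H_{n-j}(X,X\setminus U_t;\Lambda)&\to H^j(U_{t-\varepsilon};\LL^{-1}),
\end{align*}
whose composites in either order are the restriction maps from $t$ to $t-2\varepsilon$. Here $\varepsilon$ is arbitrary, and the sets $U_t$ form a neighbourhood basis of $x$ as $l$ and $t$ vary. In the direct limit we get isomorphisms
\[
\cap\,z\colon H^j(\{x\};\LL^{-1})\to H_{n-j}(X,X\setminus\{x\};\Lambda).
\]
Thus $\HH_j=0$ for $j\ne n$, and $z$ defines an isomorphism of sheaves $\LL^{-1}\to\HH_n$. So $X$ is a $\Lambda$-homology manifold of dimension $11$ with orientation character $w$.
\end{proof}

\end{document}
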